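\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Positive correlation under discrete convexity]{Bounding positive correlation under discrete convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a random set whose law is a valuated matroid. By a theorem of Br\"and\'en and Huh, the odds ratio of the events $\{i\in B\}$ and $\{j\in B\}$ is at most $2$. Their bound applies to all Lorentzian polynomials and is optimal in that class. In this article we show that it is not optimal for valuated matroids: the odds ratio never exceeds $16/\pi^2<1.622$, whatever the rank and the valuation. The same constant holds for generating functions of M-convex functions and for Gibbs measures of gross substitutes valuations. We derive it from a family of inequalities which bound the odds ratio in terms of two conditional laws of $B$, and we show that $16/\pi^2$ is the best constant this family can give. We also exhibit a curve of M-convex functions along which the known lower bound $4/3$ is attained in the limit. The optimal constant remains undetermined.
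\end{abstract}

\maketitle

\section{Introduction}

Given a random subset $B$ of a finite set whose law satisfies an exchange property, one expects the presence of one element to make the presence of another less likely. For spanning trees this is a classical consequence of Kirchhoff's theory of electrical networks. For bases of general matroids it is false \cite{SW}, but Huh, Schr\"oter and Wang \cite{HSW} showed that it fails by a factor of at most $2$, and they asked for the best constant. Br\"and\'en and Huh \cite{BH} extended the bound to Lorentzian polynomials. These include the generating functions of valuated matroids \cite{DW} and of M-convex functions \cite{Mur03}, the basic objects of discrete convex analysis. Among all Lorentzian polynomials the factor $2$ cannot be lowered. This leads to the following valuated form of the problem in \cite{HSW}:

\begin{quote}
How strongly can two elements be positively correlated under an M-convex function? In particular, is the factor $2$ optimal in this class?
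\end{quote}

In this article we answer the second question in the negative, by replacing $2$ with $16/\pi^2$. To the best of our knowledge, no bound below $2$ that is uniform in the rank has been published for valuated matroids or M-convex functions. We fall short of a full answer to the first question: the optimal constant lies in $[4/3,16/\pi^2]$ and we do not determine it.

Any improvement has to use more than the Lorentzian property of the generating function. We use that the \emph{square root} of a valuated matroid, the dual of this square root, and their extensions by new elements on the tropical line through $i$ and $j$ are again valuated matroids. Gluing a primal and a dual copy restores the original weights and leaves a quadratic form, whose discriminant is the desired inequality. The number $\pi$ enters when the new elements are spread uniformly over a quarter circle.

\section{Notation and main results}\label{sec:main}

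Let $E$ be a finite set and let $\binom{E}{r}$ denote the family of its subsets of size $r$. We write $A+e$ for $A\cup\{e\}$ and $A-e$ for $A\setminus\{e\}$, as well as $x^A=\prod_{e\in A}x_e$. Furthermore $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. We use valuated matroids in multiplicative notation:

\begin{definition}
A non-zero function $\mu:\binom{E}{r}\to\R_+$ is a \emph{valuated matroid} of rank $r$ if for all $A,A'\in\binom{E}{r}$ and all $a\in A\setminus A'$ there exists $a'\in A'\setminus A$ such that
\begin{align}\label{eq:exchange}
\mu(A)\,\mu(A')\le \mu(A-a+a')\,\mu(A'+a-a').
\end{align}
\end{definition}

We normalise $\mu$ to be a probability measure, let $B$ have law $\mu$ and fix distinct $i,j\in E$. For $k,l\in\{0,1\}$ we set
\begin{align*}
p_{kl}=\P\left(\mathbf{1}_{\{i\in B\}}=k,\ \mathbf{1}_{\{j\in B\}}=l\right).
\end{align*}
Our main result is the following:

\begin{theorem}\label{thm:main}
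For every valuated matroid and all distinct $i,j\in E$ we have
\begin{align}\label{eq:main}
p_{11}\,p_{00}\le \frac{16}{\pi^2}\,p_{10}\,p_{01}.
\end{align}
In particular
\begin{align}\label{eq:main2}
\P(i,j\in B)\le \frac{16}{\pi^2}\,\P(i\in B)\,\P(j\in B).
\end{align}
\end{theorem}

Let $e_1,\dots,e_n$ be the unit vectors of $\Z^n$. A function $\nu:\Z^n\to\R\cup\{\infty\}$ with non-empty domain $\{\nu<\infty\}$ is \emph{M-convex} if for all $\alpha,\beta$ in its domain and all $k$ with $\alpha_k>\beta_k$ there exists $l$ with $\alpha_l<\beta_l$ and
\begin{align*}
\nu(\alpha)+\nu(\beta)\ge\nu(\alpha-e_k+e_l)+\nu(\beta+e_k-e_l).
\end{align*}
The sum of the coordinates is then constant on the domain. If the domain is contained in $\N^n$, the generating function of $\nu$ is the homogeneous polynomial
\begin{align*}
f_\nu(w)=\sum_{\alpha\in\N^n}e^{-\nu(\alpha)}\,\frac{w^\alpha}{\alpha!}.
\end{align*}
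As in \cite{BH}, a polynomial $f$ with non-negative coefficients is called \emph{$c$-Rayleigh} if
\begin{align}\label{eq:rayleigh}
\partial^\alpha f(w)\;\partial^{\alpha+e_i+e_j}f(w)\le c\;\partial^{\alpha+e_i}f(w)\;\partial^{\alpha+e_j}f(w)
\end{align}
for all $i,j\in\{1,\dots,n\}$, $\alpha\in\N^n$ and $w\in\R_+^n$.

\begin{theorem}\label{thm:mconvex}
The generating function of every M-convex function with domain in $\N^n$ is $16/\pi^2$-Rayleigh.
\end{theorem}

The remainder of the article is organised as follows. Section \ref{sec:discussion} compares these statements with earlier work and collects the results we quote. In Section \ref{sec:pairing} we establish the underlying family of inequalities and deduce Theorem \ref{thm:main}. Section \ref{sec:general} passes to M-convex functions and gross substitutes valuations. Section \ref{sec:examples} contains examples and Section \ref{sec:outlook} lists open questions. Two proofs, neither of which is needed for the main results, are given in the appendix.

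\section{Discussion and literature review}\label{sec:discussion}

A valuated matroid that is constant on its support is the uniform law on the bases of a matroid. Multiplying $\mu(A)$ by $w^A$ for positive weights $w$ preserves \eqref{eq:exchange}. For weighted matroids of this kind, \eqref{eq:main} is proved in \cite{HSW} with the constant $2(1-1/r)$, together with examples whose ratio approaches $8/7$. A construction of Divoux and Wang, reported in \cite{LL}, raises the lower bound to $4/3$. Leake and Li \cite{LL} prove the upper bound $4/3$ for uniform random forests. Correlation inequalities for more than two elements are obtained in \cite{HMWX} for matroids that are realisable over a field.

Valuated matroids form a considerably larger class. For example, one can take $\mu(A)=|\det M_A|$ for the maximal minors of a matrix $M$ over a field with a non-archimedean absolute value. One can also take $\mu(A)=\exp(-C(A))$, where $C(A)$ is the minimal cost of matching $A$ to $r$ fixed targets. In such examples the ratio $\mu(X+i)/\mu(X+j)$ may take arbitrarily many values as $X$ varies, whereas for a weighted matroid it takes at most one value other than $0$ and $\infty$. This is why our proof uses a continuum of test points.

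The bound known in this generality is again $2(1-1/r)$: by \cite[Section 2]{BH} every Lorentzian polynomial of degree $r$ is $2(1-1/r)$-Rayleigh, and the Lorentzian polynomial
\begin{align}\label{eq:extremal}
g_r(w)=2\left(1-\frac1r\right)w_3^r+w_3^{r-1}(w_1+w_2)+w_3^{r-2}w_1w_2
\end{align}
attains this constant. Theorem \ref{thm:mconvex} is stronger for all $r\ge6$. It also separates M-convex functions from the rest of the Lorentzian class, even after linear changes of variables:

\begin{corollary}
For $r\ge 6$ the polynomial $g_r$ is not a limit of polynomials $w\mapsto f_\nu(Aw)$ of degree $r$, where $\nu$ is M-convex in any number of variables and $A$ is a matrix with non-negative entries.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:mconvex} and bilinearity, each polynomial $g(w)=f_\nu(Aw)$ satisfies $g\,\partial_1\partial_2g\le(16/\pi^2)\,\partial_1g\,\partial_2g$ on $\R^3_+$, and so does each limit. For $g_r$ at the point $(0,0,1)$ this would give $5/3\le 2(1-1/r)\le16/\pi^2$, which is false.
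\end{proof}

We now state the two results from the literature on which Theorem \ref{thm:main} rests. Lorentzian polynomials are homogeneous and have non-negative coefficients, and we count the zero polynomial among them. Beyond this we only need the following properties:

\begin{lemma}[{\cite[Section 2 and Theorem 3.14]{BH}}]\label{lem:BH}
The following hold:
\begin{enumerate}[(i)]
\item If $\lambda$ is a valuated matroid, then $\sum_A\lambda(A)x^A$ is Lorentzian.
\item Products of Lorentzian polynomials are Lorentzian.
\item If $f$ is Lorentzian, then so are $x\mapsto f(Ax)$ and $\sum_ka_k\partial_kf$, for every matrix $A$ and every vector $a$ with non-negative entries.
\item The Hessian of a Lorentzian quadratic form has at most one positive eigenvalue.
\end{enumerate}
\end{lemma}

The second result says that valuated matroids can be transported through weighted bipartite graphs:

\begin{lemma}[{\cite[Section 5.2]{Mur00}}]\label{lem:induction}
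Let $\lambda$ be a valuated matroid of rank $r$ on $E$, let $E'$ be a finite set and let $\omega:E'\times E\to\R_+$. Then
\begin{align*}
\binom{E'}{r}\ni A\mapsto\max_{\varphi:A\to E\text{ injective}}\ \lambda(\varphi(A))\prod_{a\in A}\omega(a,\varphi(a))
\end{align*}
is a valuated matroid, unless it vanishes identically.
\end{lemma}

Lastly, our proof multiplies the polynomial of one matroid with that of a dual matroid and applies $\prod_e(\partial_{x_e}+\partial_{y_e})$. This device comes from the problem of counting common bases; see \cite{AO} for stable and \cite{AOV} for log-concave polynomials. Related ideas appear in the recent approximation schemes for that problem \cite{OAI,CL}. Here we apply it to two copies of $\sqrt{\mu}$ and leave the elements $i,j$ unpaired.

\section{A pairing inequality for valuated matroids}\label{sec:pairing}

If $p_{11}p_{00}=0$ then \eqref{eq:main} is trivial, so throughout this section we assume $p_{11}p_{00}>0$. Applying \eqref{eq:exchange} with $a=i$ to sets in the support with $i,j\in A$ and $i,j\notin A'$ shows that $p_{10}p_{01}>0$. We write $N=E\setminus\{i,j\}$ and define
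\begin{align*}
R=\frac{p_{11}\,p_{00}}{p_{10}\,p_{01}},\qquad P(X)=\frac{\mu(X+i)}{p_{10}},\qquad Q(X)=\frac{\mu(X+j)}{p_{01}}
\end{align*}
for $X\in\binom{N}{r-1}$. Thus $P$ and $Q$ are the conditional laws of $B\cap N$ given $B\cap\{i,j\}=\{i\}$ and given $B\cap\{i,j\}=\{j\}$ respectively.

For probability measures $\xi,\xi'$ on $\R_+^2$ with bounded support and $v\in\R^2_+$ we set
\begin{align*}
h_\xi(v_1,v_2)&=\int\max(u_1v_1,u_2v_2)\,\xi(du),\\
k(\xi,\xi')&=\int\!\!\int\max(u_1u_2',u_2u_1')\,\xi(du)\,\xi'(du')=\int h_\xi(u_2',u_1')\,\xi'(du').
\end{align*}

\begin{theor}\label{thm:pairing}
For every probability measure $\xi$ on $\R_+^2$ with bounded support we have
\begin{align}\label{eq:pairing}
\sqrt{R}\;k(\xi,\xi)\le\sum_{X\in\binom{N}{r-1}}h_\xi\left(\sqrt{P(X)},\sqrt{Q(X)}\right)^2.
\end{align}
\end{theor}

\begin{proof}
Taking square roots in \eqref{eq:exchange} shows that $\lambda=\sqrt\mu$ is a valuated matroid. So is its dual $\lambda^*(A)=\lambda(E\setminus A)$, as one sees by applying \eqref{eq:exchange} to the complements in reverse order.

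\emph{Step 1: two extensions.} Fix $m\ge2$ and $u^1,\dots,u^m\in\R_+^2$, and let $T=\{1,\dots,m\}$ be a set of new elements. For $t\in T$ put $\beta_t=u^t_1/\sqrt{p_{10}}$ and $\gamma_t=u_2^t/\sqrt{p_{01}}$. Define
\begin{align*}
K&=\sum_{t<t'}\max(\beta_t\gamma_{t'},\gamma_t\beta_{t'}),\\
L(X)&=\sum_{t}\max\big(\beta_t\lambda(X+i),\gamma_t\lambda(X+j)\big),\qquad X\in\binom{N}{r-1}.
\end{align*}
We apply Lemma \ref{lem:induction} to $\lambda$ with $E'=N\cup T$ and the weights
\begin{align*}
\omega(e,e)=1\quad(e\in N),\qquad\omega(t,i)=\beta_t,\quad\omega(t,j)=\gamma_t\quad(t\in T),
\end{align*}
all other weights being zero. In the generating polynomial of the result we set all variables indexed by $T$ equal to a single variable $s$. By Lemma \ref{lem:BH}.(i) and (iii), the polynomial
\begin{align*}
F(x,s)=\sum_{|X|=r}\lambda(X)\,x^X+s\sum_{|X|=r-1}L(X)\,x^X+s^2K\sum_{|X|=r-2}\lambda(X+i+j)\,x^X
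\end{align*}
is Lorentzian. Here and below $X$ runs over subsets of $N$.

We treat $\lambda^*$ in the same way, but with $\omega(t,i)=\gamma_t$ and $\omega(t,j)=\beta_t$. As $\lambda^*((N\setminus X)+i)=\lambda(X+j)$ and $\lambda^*((N\setminus X)+j)=\lambda(X+i)$, this gives the Lorentzian polynomial
\begin{align*}
G(y,\tilde s)&=\tilde s^2K\sum_{|X|=r}\lambda(X)\,y^{N\setminus X}+\tilde s\sum_{|X|=r-1}L(X)\,y^{N\setminus X}\\
&\quad+\sum_{|X|=r-2}\lambda(X+i+j)\,y^{N\setminus X}.
\end{align*}

\emph{Step 2: pairing.} Define
\begin{align*}
H(s,\tilde s)=\Big(\prod_{e\in N}(\partial_{x_e}+\partial_{y_e})\Big)\big[F(x,s)\,G(y,\tilde s)\big]\Big|_{x=y=0}.
\end{align*}
This polynomial is Lorentzian by Lemma \ref{lem:BH}.(ii) and (iii). The operation defining it sends the monomial $x^Xy^{N\setminus X'}$ to $1$ if $X=X'$ and to $0$ otherwise. Since $\lambda^2=\mu$, we obtain
\begin{align*}
H(s,\tilde s)=Kp_{11}\,s^2+\Big(\sum_{|X|=r-1}L(X)^2\Big)s\tilde s+Kp_{00}\,\tilde s^2.
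\end{align*}
The Hessian of $H$ has non-negative trace, so by Lemma \ref{lem:BH}.(iv) its determinant is at most zero. In other words
\begin{align}\label{eq:finite}
2K\sqrt{p_{11}p_{00}}\le\sum_{|X|=r-1}L(X)^2.
\end{align}

\emph{Step 3: averaging.} Now let $u^1,\dots,u^m$ be independent with law $\xi$. Then
\begin{align*}
\E[2K]&=\frac{m(m-1)}{\sqrt{p_{10}p_{01}}}\,k(\xi,\xi),\\
\E\left[L(X)^2\right]&=m(m-1)\,h_\xi\left(\sqrt{P(X)},\sqrt{Q(X)}\right)^2+O(m).
\end{align*}
We take expectations in \eqref{eq:finite}, divide by $m(m-1)$ and let $m\to\infty$ to obtain \eqref{eq:pairing}.
\end{proof}

The two simplest choices of $\xi$ show that positive correlation can only occur if the conditional laws $P$ and $Q$ are neither equal nor mutually singular:

\begin{corollary}
We have
\begin{align*}
\sqrt R\le1+\min\Big\{\frac12\sum_X|P(X)-Q(X)|,\ \sum_X\sqrt{P(X)Q(X)}\Big\}.
\end{align*}
\end{corollary}

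\begin{proof}
For $\xi=\delta_{(1,1)}$ we have $k(\xi,\xi)=1$, and the right-hand side of \eqref{eq:pairing} equals $\sum\max(P,Q)=1+\frac12\sum|P-Q|$. For $\xi=\frac12(\delta_{(1,0)}+\delta_{(0,1)})$ we have $k(\xi,\xi)=1/2$, and the right-hand side equals $\frac14\sum(\sqrt P+\sqrt Q)^2=\frac12(1+\sum\sqrt{PQ})$.
\end{proof}

To obtain a universal bound we choose $\xi$ such that $h_\xi$ is a multiple of the Euclidean norm. The right-hand side of \eqref{eq:pairing} then no longer depends on $P$ and $Q$.

\begin{lemma}\label{lem:circle}
Let $\xi_0$ be the law of $(\cos\Theta,\sin\Theta)$, where $\Theta$ is uniform on $[0,\pi/2]$. Then
\begin{align*}
h_{\xi_0}(v)=\frac2\pi\sqrt{v_1^2+v_2^2}\quad\text{for all }v\in\R^2_+,\qquad k(\xi_0,\xi_0)=\frac2\pi.
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity we may assume $v=(\sin\theta_0,\cos\theta_0)$ with $\theta_0\in[0,\pi/2]$. Then $v_1\cos\theta\ge v_2\sin\theta$ if and only if $\theta\le\theta_0$, so that
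\begin{align*}
\frac\pi2\,h_{\xi_0}(v)=\int_0^{\theta_0}v_1\cos\theta\,d\theta+\int_{\theta_0}^{\pi/2}v_2\sin\theta\,d\theta=\sin^2\theta_0+\cos^2\theta_0=1.
\end{align*}
The second identity follows, as $\xi_0$ is concentrated on the unit circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:pairing} and Lemma \ref{lem:circle} give
\begin{align*}
\frac2\pi\sqrt R\le\frac4{\pi^2}\sum_X\big(P(X)+Q(X)\big)=\frac8{\pi^2}.
\end{align*}
Hence $\sqrt R\le4/\pi$, which is \eqref{eq:main}. With $c=16/\pi^2>1$ we deduce, whether or not $p_{11}p_{00}>0$, that
\begin{align*}
\P(i\in B)\,\P(j\in B)=p_{11}(1-p_{00})+p_{10}p_{01}\ge p_{11}(1-p_{00})+\frac{p_{11}p_{00}}{c}\ge\frac{p_{11}}c.
\end{align*}
This is \eqref{eq:main2}.
\end{proof}

The next lemma, proved in the appendix, shows that no other choice of $\xi$ gives a better universal constant, even if $\xi$ is allowed to depend on $P$ and $Q$.

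\begin{lemma}\label{lem:optimal}
For every $\rho<16/\pi^2$ there are probability measures $P,Q$ on a finite set such that \eqref{eq:pairing}, with $\rho$ in place of $R$ and the sum taken over that set, holds for all $\xi$.
\end{lemma}

We do not claim that these $P$ and $Q$ arise from a valuated matroid with odds ratio $\rho$.

\section{The general case: M-convex functions}\label{sec:general}

We reduce Theorem \ref{thm:mconvex} to Theorem \ref{thm:main} by the standard procedure of splitting each coordinate into many elements.

\begin{lemma}\label{lem:split}
Let $\nu$ be M-convex on $\Z^n$, let $\tau:E\to\{1,\dots,n\}$ and let $z\in(0,\infty)^E$. Write $\alpha(A)=\sum_{a\in A}e_{\tau(a)}$. Then $\mu(A)=e^{-\nu(\alpha(A))}z^A$ is a valuated matroid, unless it vanishes identically.
\end{lemma}

\begin{proof}
Take $A,A'$ in the support and $a\in A\setminus A'$, and put $k=\tau(a)$. The factors involving $z$ agree on both sides of \eqref{eq:exchange}. If some $a'\in A'\setminus A$ has $\tau(a')=k$, then \eqref{eq:exchange} holds with equality. Otherwise $\alpha_k(A)>\alpha_k(A')$. Let $l$ be the index provided by M-convexity. As $\alpha_l(A)<\alpha_l(A')$, there exists $a'\in A'\setminus A$ with $\tau(a')=l$, and it satisfies \eqref{eq:exchange}.
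\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mconvex}]
The polynomial $\partial^\alpha f_\nu$ is either zero or the generating function of the restriction of $\nu(\cdot+\alpha)$ to $\N^n$. This restriction is M-convex, because the exchanged points lie coordinatewise between the original ones. It thus suffices to prove \eqref{eq:rayleigh} for $\alpha=0$, and by continuity we may assume $w\in(0,\infty)^n$.

For each $k$ take $m$ elements $a$ with $\tau(a)=k$ and $z_a=w_k/m$. Add two further elements $i',j'$ with $\tau(i')=i$, $\tau(j')=j$ and $z_{i'}=z_{j'}=1$. For large $m$, Lemma \ref{lem:split} yields a valuated matroid on this ground set. Consider the total weights of the sets whose intersection with $\{i',j'\}$ is $\emptyset$, $\{i'\}$, $\{j'\}$ and $\{i',j'\}$. Since $\binom{m}{l}m^{-l}\to1/l!$, they converge to
\begin{align*}
f_\nu(w),\qquad\partial_if_\nu(w),\qquad\partial_jf_\nu(w),\qquad\partial_i\partial_jf_\nu(w)
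\end{align*}
as $m\to\infty$. Inequality \eqref{eq:main} does not depend on the normalisation of $\mu$, so the claim follows.
\end{proof}

The same argument covers random sets of varying size. A function $v$ from the subsets of $\{1,\dots,n\}$ to $\R\cup\{-\infty\}$ is \emph{M$^\natural$-concave} if $(\mathbf 1_S,-|S|)\mapsto-v(S)$, extended by $+\infty$, is M-convex on $\Z^{n+1}$. These are the gross substitutes valuations of mathematical economics \cite{FY}.

\begin{corollary}
Let $v$ be M$^\natural$-concave and let $\P(B=S)$ be proportional to $e^{v(S)}$. Then \eqref{eq:main} and \eqref{eq:main2} hold for all distinct $i,j$.
\end{corollary}

\begin{proof}
Let $D$ be a set of $2m$ new elements, where $m\ge n$. Translations preserve M-convexity. By Lemma \ref{lem:split}, giving weight $e^{v(S)}$ to each $S\cup S'$ with $S'\subseteq D$ and $|S|+|S'|=m$ therefore defines a valuated matroid. The marginal law of $S$ is proportional to $e^{v(S)}\binom{2m}{m-|S|}/\binom{2m}{m}$, which tends to $e^{v(S)}$ as $m\to\infty$. We conclude by Theorem \ref{thm:main}.
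\end{proof}

\section{Examples}\label{sec:examples}

We first show that the value $4/3$ found by Divoux and Wang for matroids is reached along a whole curve once valuations are allowed.

\begin{example}\label{ex:curve}
Let $y,z>0$ with $yz\le1$. For $\alpha\in\{0,1\}^2\times\Z^2$ with $\alpha_1+\dots+\alpha_4=0$ put $e^{-\nu(\alpha)}=g_{\alpha_1\alpha_2}(\alpha_3)$, where
\begin{align*}
\begin{array}{c|cccc}
x&0&1&2&3\\ \hline
g_{00}(x)&0&z&1&y\\
g_{10}(x)&0&1&y&y^2\\
g_{01}(x)&z^2&z&1&0\\
g_{11}(x)&z&1&y&0
\end{array}
\end{align*}
and set $\nu=\infty$ at all other points. We check in the appendix that $\nu$ is M-convex. Let $f_m$ be the generating function of the translate of $\nu$ by $(0,0,m,m)$, for $m\ge4$. For fixed $l\in\Z$ we have $m^l\,m!/(m+l)!\to1$, so at the point $w=(0,0,m,m)$
\begin{align*}
\frac{f_m\,\partial_1\partial_2f_m}{\partial_1f_m\,\partial_2f_m}\longrightarrow\frac{(1+y+z)^2}{(1+y+y^2)(1+z+z^2)}\qquad\text{as }m\to\infty.
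\end{align*}
By the identity
\begin{align*}
4(1+y+y^2)(1+z+z^2)-3(1+y+z)^2=(1-y-z-2yz)^2,
\end{align*}
this limit is at most $4/3$, with equality exactly on the curve $y+z+2yz=1$. In particular the constant in Theorems \ref{thm:main} and \ref{thm:mconvex} cannot be smaller than $4/3$.
\end{example}

Next we show that no constant bound survives if one conditions on several elements. Conditioning on $s$ elements can increase the probability of another element by a factor of order $s/\log^2s$.

\begin{example}
Let $m\ge2$ and $s=\lceil m\log m\rceil$. Let $E$ be the disjoint union of $\{i\}$, a set $J$ of size $s$ and sets $N_1,\dots,N_m$ of size $n$. Let $B$ be uniform among the subsets of size $m+s$ which contain distinct representatives of $N_1+i,\dots,N_m+i$. These subsets are the bases of a transversal matroid. Counting those which contain $J$ gives
\begin{align*}
\P(i\in B\mid J\subseteq B)=\frac{mn^{m-1}}{n^m+mn^{m-1}}=\frac{m}{n+m}.
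\end{align*}
As $n\to\infty$, a uniform subset of $E$ of size $m+s$ misses some $N_k$ with probability at most $me^{-(m+s)/m}+o(1)\le1/e+o(1)$. For large $n$ at least half of all such subsets are therefore bases, and so $\P(i\in B)\le2(m+s)/(mn)$. Consequently
\begin{align*}
\liminf_{n\to\infty}\frac{\P(i\in B\mid J\subseteq B)}{\P(i\in B)}\ge\frac{m^2}{2(m+s)},
\end{align*}
which is of order $s/\log^2s$.
\end{example}

\section{Outlook}\label{sec:outlook}

The main remaining problem is to close the gap between $4/3$ and $16/\pi^2$. We know of no M-convex function with a ratio above $4/3$ and expect this to be the true value, but we have no proof. By Lemma \ref{lem:optimal}, any further improvement of the upper bound needs information beyond Theorem \ref{thm:pairing}. We also do not know whether the optimal constant for valuated matroids coincides with the one for matroids.

\appendix
\section{Remaining proofs}

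\begin{proof}[Proof of Lemma \ref{lem:optimal}]
We first show that
\begin{align}\label{eq:reverse}
k(\xi,\xi)\,k(\xi',\xi')\le k(\xi,\xi')^2
\end{align}
for all $\xi,\xi'$. Draw $m$ points from $\xi$ and $m$ points from $\xi'$, all independently, and call them $u^1,\dots,u^{2m}$. We apply Lemma \ref{lem:induction} to the matroid whose only basis is $\{i,j\}$. By Lemma \ref{lem:BH}.(i), the quadratic form
\begin{align*}
\sum_{t<t'}\max\big(u_1^tu_2^{t'},u_2^tu_1^{t'}\big)\,x_tx_{t'}
\end{align*}
is Lorentzian. We identify the first $m$ variables with each other, do the same for the last $m$, and divide by $m^2$. By Lemma \ref{lem:BH}.(iii) and (iv), the resulting $2\times2$ Hessian has non-positive determinant. Its entries have variance $O(1/m)$. The means of the diagonal entries converge to $k(\xi,\xi)$ and $k(\xi',\xi')$, and the mean of the off-diagonal entry is $k(\xi,\xi')$. This proves \eqref{eq:reverse}.

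Now let $\theta_l=(2l-1)\pi/(4n)$ for $l=1,\dots,n$, and let $\xi_n$ be uniform on the points $(\cos\theta_l,\sin\theta_l)$. Put $P(l)=\frac2n\sin^2\theta_l$ and $Q(l)=\frac2n\cos^2\theta_l$. These are probability measures, because $\theta_{n+1-l}=\pi/2-\theta_l$. By Jensen's inequality and \eqref{eq:reverse}, every $\xi$ satisfies
\begin{align*}
\sum_{l=1}^nh_\xi\left(\sqrt{P(l)},\sqrt{Q(l)}\right)^2&=\frac2n\sum_{l=1}^nh_\xi(\sin\theta_l,\cos\theta_l)^2\\
&\ge2\,k(\xi,\xi_n)^2\ge2\,k(\xi_n,\xi_n)\,k(\xi,\xi).
\end{align*}
Since $2k(\xi_n,\xi_n)\to2k(\xi_0,\xi_0)=4/\pi$, the claim follows by taking $n$ large.
\end{proof}

\begin{proof}[Proof of M-convexity in Example \ref{ex:curve}]
The domain of $\nu$ consists of the integer points with $\alpha_1+\dots+\alpha_4=0$, $0\le\alpha_1,\alpha_2\le1$ and $1\le\alpha_2+\alpha_3\le3$. These constraints involve a laminar family of index sets, so the domain is an M-convex set. By the local exchange theorem \cite[Theorem 6.4]{Mur03}, it suffices to find one exchange satisfying the defining inequality for each pair of points of the domain at $\ell^1$-distance $4$. Sorting these pairs by their difference leaves the following four conditions.
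\begin{enumerate}[(i)]
\item Each row of the table is log-concave. The successive ratios of the positive entries of the four rows are $(1/z,y)$, $(y,y)$, $(1/z,1/z)$ and $(1/z,y)$, so this follows from $y\le1/z$.
\item If $(g,\tilde g)$ is one of $(g_{00},g_{10})$, $(g_{00},g_{01})$, $(g_{10},g_{11})$, $(g_{01},g_{11})$, then
\begin{align*}
g(x+1)\,\tilde g(x-1)\le g(x)\,\tilde g(x),\qquad g(x)\,\tilde g(x+1)\le g(x+1)\,\tilde g(x).
\end{align*}
Whenever a left-hand side is positive, the corresponding inequality is an equality or reads $yz\le1$.
\item Both $g_{00}(x+1)g_{11}(x-1)$ and $g_{00}(x)g_{11}(x)$ are at most $g_{10}(x)g_{01}(x)$. All three products equal $z$ for $x=1$, equal $y$ for $x=2$, and vanish otherwise.
\item The maximum of $g_{00}(x+1)g_{11}(x)$, $g_{10}(x+1)g_{01}(x)$ and $g_{10}(x)g_{01}(x+1)$ is attained at least twice. For $x=0,1,2$ these triples are $(z^2,z^2,0)$, $(1,yz,1)$ and $(y^2,y^2,0)$, and they vanish otherwise.
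\end{enumerate}
Hence $\nu$ is M-convex.
\end{proof}

\end{document}
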